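# The optimality of limited belief propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent forms beliefs about the outcomes of a causal process but can attend to only some variables at a time. I determine the smallest loss, relative to Bayesian updating, that any such agent can guarantee. When each variable takes at most $q$ values, this loss is $\Lambda\log q-O(1)$. The coefficient $\Lambda$ is the value of a linear program on the causal graph that counts neglected causes and neglected evidence. The result holds for every directed acyclic graph. The guarantee is achieved by the limited-propagation beliefs of Ellis and Spiegler (2026), with flows drawn at random and independently of the prior. The hardest priors are sum puzzles that resemble Kakuro. The formula gives the price of failures of contingent thinking, a necessary and sufficient condition for correct updating, and a characterization of the large networks in which bounded reasoning is nearly harmless.

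## 1. Introduction

A person who cannot think through everything she knows has to leave something out. Ellis and Spiegler (2026) propose that she leaves out paths. Her belief about each variable is computed within a fragment of the true causal graph, and the fragment changes from one variable to the next. Their model organizes a range of evidence on failures of contingent thinking, but it takes the fragments as primitives. Why should a limited agent simplify in this way rather than some other? And how much do her limitations cost her? This paper answers both questions with one minimax theorem.

Consider a bidder in a common-value auction. An unobserved state $\theta$ with $q$ possible values drives $n$ quantities she cares about: the object's value and her rivals' bids. Call them $x_1,\dots,x_n$. They are independent given $\theta$. The bidder can keep at most $K$ of them in mind at once, where $K$ divides $n$.

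She could split the quantities into groups of size $K$, propagate information through $\theta$ within each group, and ignore the paths between groups. Her belief is then
$$\hat p(x)=p(x_1,\dots,x_K)\,p(x_{K+1},\dots,x_{2K})\cdots .$$
Each group after the first shares at most $\log q$ bits of information with the earlier groups. Her expected logarithmic score therefore falls short of a Bayesian's by at most
$$\left(\frac nK-1\right)\log q. \tag{1}$$

This looks crude, since she could use her knowledge of $p$ to choose which quantities to consider together. But let $\theta$ be a uniformly drawn polynomial of degree less than $K$ modulo a prime $\ell\ge n$, so that $q=\ell^K$, and let $x_i=\theta(i)$. As in Shamir (1979), any $K$ of the quantities are independent and uniform. Whatever she attends to, she can do no better than to treat all $n$ as independent, and then she loses exactly (1). So no bidder with her capacity has a better guarantee.

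Theorem 1 shows that this conclusion holds for every causal graph. A decision-maker (DM) observes some variables and forms beliefs about others, which I call outcomes and model as childless nodes. Her constraint is a family of sets of variables that she can attend to together. It may limit the number of hypotheticals, the number of observations, or their distance from the target. The theorem has two parts.

- One lottery over limited-propagation beliefs loses at most $\Lambda\log q$, for every prior and every order of reasoning.
- One prior makes every belief that obeys the constraint lose at least $\Lambda\log q-O(1)$, even if the belief is tailored to that prior with unlimited computation.

Theorem 2 gives the same formula when the DM is also limited in how much of the causal model she can consult. This captures short chains of inference.

For a DM who does no contingent thinking, the formula covers the joint belief about all unobserved variables, childless or not. It reproduces Ellis and Spiegler's rankings of auction formats and of Kakuro hints without assuming particular flows. In networks of bounded degree, the loss per variable vanishes as capacity grows if and only if the networks are hyperfinite, meaning that deleting few links breaks them into small pieces. On well-connected Kakuro boards, no fixed order of contingent reasoning avoids a loss proportional to the size of the board.

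The closest earlier result is due to Sharan, Kakade, Liang and Valiant (2018). They show that a hidden Markov chain with $q$ states can be predicted from its last $k$ observations at a loss of $(\log q)/k$ per period, and that this is tight up to a constant factor. Theorem 1 treats all graphs, allows evidence and general constraints, and identifies the leading constant as $q$ grows.

The proof combines two known tools. The upper bound uses the superadditivity of information about independent variables, as in Madiman and Tetali (2010) and Steudel and Ay (2015). The lower bound uses linear network codes (Ahlswede, Cai, Li and Yeung, 2000; Koetter and Médard, 2003). What is new is that the two bounds meet, and that the misspecified conditionals of limited propagation suffice to attain them. Linear programs over weighted families of sets play a related role in the secrecy problem of Csiszár and Narayan (2004).

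## 2. The Model

### 2.1. Preliminaries: DAGs

Let $R$ be a directed acyclic graph (DAG) on a finite set $N$, and let $R(j)$ be the set of parents of $j$. A *prior* is a full-support distribution
$$p(x)=\prod_{j\in N}p(x_j\mid x_{R(j)})$$
over finite-valued variables $(X_j)_{j\in N}$. The factor $p(x_j\mid x_{R(j)})$ is the *mechanism* of $j$. A *$q$-prior* is a prior in which every variable takes at most $q$ values. For another DAG $Q$, write $p_Q(x)=\prod_j p(x_j\mid x_{Q(j)})$, following Spiegler (2016).

The nodes are partitioned into three sets.

- The *givens* $G$ are observed.
- The *outcomes* $O$ are the hypothetical variables about which the DM forms beliefs.
- The *latents* $L$ are the remaining variables.

Write $V=G\cup O$. Outcomes have no children. If the DM cares about some aspect of a variable that does have children, that aspect is represented by a *report*, a childless node whose only parent is the variable. Sections 3.3 and 4.2 also treat hypotheticals with children directly.

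Logarithms are in base 2, and $H$ and $I$ denote entropy and mutual information. I use Gibbs' inequality throughout: $E[-\log b(X\mid Y)]\ge H(X\mid Y)$ for every conditional distribution $b$. For a vector $s$, let $s(A)=\sum_{j\in A}s_j$.

### 2.2. Bounded beliefs

An *attention constraint* is a family of subsets of $N$, called *admissible*, with three properties:

1. Every subset of an admissible set is admissible.
2. Every single outcome is admissible.
3. Adding a given that has children preserves admissibility.

The third property says that the DM always has access to known inputs of the process, such as her own action. Her access to signals, that is, childless givens, can be restricted in any way.

The constraint *leaves latents free* if adding latents also preserves admissibility. The leading example is *capacity $K$*, under which a set is admissible when it contains at most $K$ outcomes. Capacity 1 rules out contingent thinking.

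**Definition 1.** A *bounded belief* is a conditional distribution
$$b(x_O\mid x_G)=\prod_{i\in O}b_i(x_i\mid x_{M(i)})$$
such that, for some order on $O$, each $M(i)$ consists of givens and earlier outcomes, and $M(i)\cup\{i\}$ is admissible. It is a *limited-propagation belief* if $b_i=p_{R_i}(x_i\mid x_{M(i)})$ for some sub-DAGs $R_i\subseteq R$.

The second formula is that of Ellis and Spiegler. The factors of a general bounded belief are arbitrary conditional distributions.

The *loss* of $b$ is its expected shortfall in logarithmic score:
$$\mathcal L(b,p)=E\log\frac{p(X_O\mid X_G)}{b(X_O\mid X_G)}=\sum_{i\in O}E\left[-\log b_i(X_i\mid X_{M(i)})\right]-H(X_O\mid X_G). \tag{2}$$
This is also the total regret of a DM who forecasts the outcomes as they are revealed one by one. By Gibbs' inequality,
$$\mathcal L(b,p)\ge\sum_{i\in O}H(X_i\mid X_{M(i)})-H(X_O\mid X_G). \tag{3}$$

### 2.3. Plans and their cost

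A *block* is a set $Z\subseteq N$ that is admissible or contains no outcome. Its set of *neglected causes* is
$$\partial Z=\{u\in L\setminus Z: u\text{ is a parent of some node in }Z\}.$$

**Definition 2.** A *plan* assigns a weight $y_Z\ge0$ to each block, such that $y(j):=\sum_{Z\ni j}y_Z\le1$ for every $j\in N$. Its *cost* is
$$\sum_Z y_Z\,|\partial Z|+\sum_{v\in V}\big(1-y(v)\big). \tag{4}$$
The *price* $\Lambda$ is the smallest cost of a plan.

A plan pays one unit for each cause that a block neglects, and one unit for each given or outcome that it leaves uncovered.

For any order on $O$, a plan generates a random limited-propagation belief. Let $R_Z$ consist of all links of $R$ that point into $Z$. Each outcome $i$ draws a block $Z\ni i$ with probability $y_Z$ and uses $R_i=R_Z$. The set $M(i)$ consists of the earlier outcomes in $Z$, the givens in $Z$, and the givens that are parents of nodes in $Z$. With the remaining probability $1-y(i)$, both $R_i$ and $M(i)$ are empty. Every realization is a bounded belief. Blocks without outcomes are never drawn; they allow a plan to avoid paying for evidence that is irrelevant to the outcomes.

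To express this belief in terms of flows, rank the latents last and let the flow from $j$ to $i$ consist of all paths between them in $R_i$. I do not impose Ellis and Spiegler's betweenness condition, which ties together flows into different targets. It can be met whenever each outcome has a single parent, by letting flows into non-outcomes contain all paths.

The price has a dual description. A *certificate* consists of numbers $s_v\in[0,1]$ for $v\in V$ and $r_u\ge0$ for $u\in L$ such that
$$s(Z\cap V)\le r(Z\cap L)+|\partial Z|\qquad\text{for every block }Z. \tag{5}$$

**Lemma 1.** *$\Lambda$ is the maximum of $s(V)-r(L)$ over certificates, and a rational certificate attains it.*

One can read $s_v$ as the entropy of $X_v$ and $r_u$ as the fresh randomness that enters at $u$, both in units of $\log q$. Condition (5) says that each block receives enough randomness for its givens and outcomes to be independent. The difference $s(V)-r(L)$ then measures correlation that no block can detect.

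*Proof.* The cost (4) equals $|V|-\sum_Zy_Z(|Z\cap V|-|\partial Z|)$. By linear programming duality, $\Lambda=|V|-\min\pi(N)$, where $\pi\ge0$ satisfies $\pi(Z)\ge|Z\cap V|-|\partial Z|$ for every block. The minimum is attained at a rational point. Put $s=1-\pi$ on $V$ and $r=\pi$ on $L$. This gives the stated program without the requirement $s\ge0$.

Replacing $s$ by its positive part preserves (5). To see this, apply (5) to the block obtained from $Z$ by removing the nodes with $s_v<0$, and note that the removal does not enlarge $\partial Z$. ∎

### 2.4. Examples

**Auction.** Let the latent $\theta$ be the only parent of $n$ outcomes and of any number of givens, such as the bidder's signal and the bids she has seen. Her capacity is $K\le n$. Spread total weight $n/K$ evenly over the sets of $K$ outcomes. To sets of total weight one, add $\theta$ and all the givens. This plan costs $n/K-1$. The certificate with $r_\theta=1$, $s=1/K$ on outcomes and $s=0$ on givens has the same value. Hence $\Lambda=n/K-1$. Each bid revealed in an ascending auction lowers the price by $1/K$, until it reaches zero.

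**A hidden chain.** Let the latents be $u_1\to\dots\to u_n$, each with one report, and let $K$ divide $n$. Cutting the chain into segments of length $K$ costs $n/K-1$. Any block that contains an outcome either contains $u_1$ or neglects a cause. So $s\equiv1/K$, $r_{u_1}=1$ and $r=0$ elsewhere is a certificate, and again $\Lambda=n/K-1$.

## 3. Results

### 3.1. A minimax theorem

**Theorem 1.** *Fix $R$, $G$, $O$ and an attention constraint that leaves latents free.*

*(i) For every $q$, every $q$-prior and every order, the limited-propagation belief generated by an optimal plan has expected loss at most $\Lambda\log q$.*

*(ii) There is a constant $C$ such that, for every $q$, some $q$-prior gives every bounded belief a loss of at least $\Lambda\log q-C$.*

In part (i), the DM selects her flows knowing only the graph, and the order may be chosen against her. In part (ii), she may select the order, the conditioning sets and the factors after seeing the prior. To leading order, these advantages do not improve her guarantee.

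It matters that different targets can use different sub-DAGs. In the auction without givens, a DM who uses one sub-DAG of $R$ for all targets, and is Bayesian within it, can retain only $K$ links. When all outcomes are near-perfect copies of a uniform $\theta$, she loses almost $(n-K)\log q$. This is $K$ times the optimal guarantee.

For fixed capacity $K$, an optimal plan can be computed in polynomial time. The function $|\partial Z|$ is submodular, so (5) can be checked by one submodular minimization for each set of at most $K$ outcomes. The ellipsoid method of Grötschel, Lovász and Schrijver (1981) then applies.

*Proof of Theorem 1(i).* Fix a plan, an order and a $q$-prior. Number the nodes so that parents precede children. This numbering is unrelated to the DM's order.

Represent the mechanisms by independent random tables $\Phi_j$, so that $X_j=\Phi_j(X_{R(j)})$. The entry $\Phi_j(x_{R(j)})$ has distribution $p(\cdot\mid x_{R(j)})$.

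For a block $Z$, write $p_Z=p_{R_Z}$. Under $p_Z$, the nodes outside $Z$ are independent roots. Because outcomes are childless, every parent of a node in $Z$ lies in $Z\cup\partial Z\cup G$. Define
$$f_Z(x_V)=p_Z(x_{Z\cap V}\mid x_{G\setminus Z})=\sum_{x_{(Z\cap L)\cup\partial Z}}\ \prod_{u\in\partial Z}p(x_u)\prod_{j\in Z}p(x_j\mid x_{R(j)}) \tag{6}$$
and
$$f^0_Z(x_G)=p_Z(x_{Z\cap G}\mid x_{G\setminus Z}).$$

When $i$ draws $Z$, the givens outside $M(i)$ are isolated in $R_Z$. By the chain rule, the factors that $Z$ prescribes for its outcomes therefore multiply to $p_Z(x_{Z\cap O}\mid x_G)=f_Z/f_Z^0$. This ratio is one if $Z$ has no outcomes. By (2), the expected loss is
$$\sum_Zy_Z\Big(E[-\log f_Z(X_V)]-E[-\log f^0_Z(X_G)]\Big)+\sum_{i\in O}(1-y(i))H(X_i)-H(X_V)+H(X_G). \tag{7}$$

*Step 1: for every block,*
$$E[-\log f_Z(X_V)]\le I(\Phi_Z;X_V)+|\partial Z|\log q. \tag{8}$$
Define $f_Z(x_V\mid\phi_Z)$ by (6), with each $p(x_j\mid x_{R(j)})$ replaced by $\mathbf 1[x_j=\phi_j(x_{R(j)})]$. Its average over $\phi_Z$ is $f_Z(x_V)$. Hence
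$$\frac{\Pr(\phi_Z)\,f_Z(x_V\mid\phi_Z)}{f_Z(x_V)}$$
is a probability distribution over $\phi_Z$ for each $x_V$. Gibbs' inequality gives
$$H(\Phi_Z\mid X_V)\le H(\Phi_Z)+E[-\log f_Z(X_V\mid\Phi_Z)]-E[-\log f_Z(X_V)].$$
In the sum that defines $f_Z(X_V\mid\Phi_Z)$, keep only the term in which the latents take their realized values. All of its indicators equal one, so $f_Z(X_V\mid\Phi_Z)\ge\prod_{u\in\partial Z}p(X_u)$. Thus
$$E[-\log f_Z(X_V\mid\Phi_Z)]\le\sum_{u\in\partial Z}H(X_u)\le|\partial Z|\log q,$$
which proves (8).

*Step 2: the information terms sum to at most $H(X_V)$.* Since the tables are independent,
$$I(\Phi_j;X_V\mid\Phi_A)=H(\Phi_j)-H(\Phi_j\mid X_V,\Phi_A)$$
for $j\notin A$, and this increases with $A$. The chain rule gives $I(\Phi_Z;X_V)\le\sum_{j\in Z}I(\Phi_j;X_V\mid\Phi_{<j})$. Because $y(j)\le1$,
$$\sum_Zy_Z\,I(\Phi_Z;X_V)\le I(\Phi_N;X_V)=H(X_V). \tag{9}$$

*Step 3: the evidence.* Let $G_{<g}$ be the set of givens numbered below $g$, and put $h_g=H(X_g\mid X_{G_{<g}})$. Then $\sum_gh_g=H(X_G)$ and $h_g\le\log q$. Under $p_Z$, the givens outside $Z$ that are numbered above $g$ are roots, so they are jointly independent of the nodes numbered $g$ or lower. The chain rule therefore gives
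$$f_Z^0(x_G)=\prod_{g\in Z\cap G}p_Z(x_g\mid x_{G_{<g}}).$$
By Gibbs' inequality,
$$\sum_Zy_Z\,E[-\log f_Z^0(X_G)]\ge\sum_{g\in G}y(g)h_g\ge H(X_G)-\sum_{g\in G}(1-y(g))\log q. \tag{10}$$

Substitute (8)–(10) into (7), and use $H(X_i)\le\log q$. The terms $H(X_V)$ and $H(X_G)$ cancel. What remains is the cost (4) times $\log q$. ∎

For part (ii), I turn a certificate into a prior. Take an optimal rational certificate $(s,r)$ and a positive integer $T$ such that all $Ts_v$ and $Tr_u$ are integers. Let $\mathbb F$ be the field of integers modulo a prime $\ell$. Define
$$X_u=B_u\big(X_{R(u)\cap L},\,\xi_u\big)+z_u\in\mathbb F^{T}\quad(u\in L),\qquad X_v=B_v\big(X_{R(v)\cap L}\big)+z_v\in\mathbb F^{Ts_v}\quad(v\in V). \tag{11}$$
The $B_j$ are linear maps, the noise vectors $\xi_u\in\mathbb F^{Tr_u}$ are independent and uniform, and the $z_j$ are shifts. Every variable is thus a list of weighted sums, like the clues of a Kakuro puzzle.

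The next lemma holds for every attention constraint. It is proved in Appendix A.1.

**Lemma 2.** *For every sufficiently large prime $\ell$, the maps $B_j$ can be chosen so that the following holds for all blocks $A$ simultaneously. With the shifts $z_A$ held fixed, the affine map $(\xi,z_{L\setminus A})\mapsto X_{A\cap V}$ is onto.*

*Proof of Theorem 1(ii).* Losses are nonnegative, so it suffices to consider large $q$. By Bertrand's postulate, there is a prime with $q^{1/T}/2<\ell\le q^{1/T}$. Use (11) with the maps of Lemma 2 and with $z=0$.

For any bounded belief, $M(i)\cup\{i\}\cup L$ is a block, because latents are free. By Lemma 2, $(X_i,X_{M(i)})$ is uniform, so $H(X_i\mid X_{M(i)})=Ts_i\log\ell$.

The set $G\cup L$ is also a block, so $H(X_G)=Ts(G)\log\ell$. All variables are functions of $\xi$, so $H(X_V)\le Tr(L)\log\ell$. The right side of (3) is therefore at least
$$T\big(s(O)+s(G)-r(L)\big)\log\ell=\Lambda T\log\ell\ge\Lambda\log q-\Lambda T.$$

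To obtain full support, mix each mechanism with a small amount of uniform noise. The right side of (3) is continuous in $p$, and there are finitely many choices of the sets $M(i)$. So the noise can be chosen to lower every one of these bounds by less than one. ∎

### 3.2. Short chains of inference

So far, the DM has been able to trace a path through any number of latents. Now let the constraint restrict latents as well. For instance, apart from known inputs, an admissible set might contain at most $K$ nodes of any kind, or only nodes within $K$ links of one another.

A *bounded procedure* fixes an order and an admissible set $A(i)\ni i$ for each outcome. It does so before seeing the prior, possibly at random. It then computes its belief about $X_i$ in any way from two inputs: the mechanisms of the nodes in $A(i)$, and the values of the givens and earlier outcomes in $A(i)$. The graph and the variables' ranges are known.

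Such a DM need not know the marginal distribution of a cause she neglects. The *flat* belief generated by a plan uses uniform distributions in place of $p(x_u)$ for $u\in\partial Z$, and in place of $p(x_i)$ when $i$ draws no block. It is the output of a bounded procedure.

**Theorem 2.** *Fix $R$, $G$, $O$ and any attention constraint.*

*(i) For every $q$-prior and every order, the flat belief generated by an optimal plan has expected loss at most $\Lambda\log q$.*

*(ii) There is a constant $C$ such that, for every $q$, every bounded procedure has expected loss at least $\Lambda\log q-C$ under some $q$-prior.*

Limits on contingent thinking and limits on the length of inferences thus enter the same program. They differ only in which sets count as blocks.

*Proof.* The proof of Theorem 1(i) used the marginals that have been replaced only through the bound $E[-\log p(X_j)]\le\log q$. Uniform distributions satisfy the same bound, which gives (i).

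For (ii), choose $\ell$ as before, and draw the shifts in (11) independently and uniformly. The mechanism of $j$ reveals only $z_j$. By Gibbs' inequality, for each choice of order and sets, the loss averaged over $z$ is at least
$$\sum_{i\in O}H(X_i\mid X_{M(i)},z_{A(i)})-H(X_O\mid X_G,z),$$
where $M(i)$ is the set of givens and earlier outcomes in $A(i)$.

By Lemma 2, $X_{A(i)\cap V}$ is uniform given $z_{A(i)}$. So the $i$th term equals $Ts_i\log\ell$. Given $z$, the vector $X_G$ is uniform and $X_V$ is a function of $\xi$. So the subtracted term is at most $T(r(L)-s(G))\log\ell$. The average loss is therefore at least $\Lambda T\log\ell$.

Add a small amount of noise to each mechanism as before. Some value of $z$ then yields the required prior. ∎

### 3.3. Failures of contingent thinking

For a DM who never conditions on hypotheticals, the assumption that outcomes are childless can be dropped. Let $J$ be any set of non-givens, possibly all of them. Her belief about $X_J$ is $\prod_{i\in J}b_i(x_i\mid x_{M(i)})$, where $M(i)$ is one of the sets of givens permitted for $i$. The permitted sets form a nonempty family that is closed under taking subsets and under adding givens with children.

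Attach a report to each $i\in J$, and treat all the original non-givens as latents. Call a set admissible if it contains no report, or if it contains only the report of one $i$ and its givens are permitted for $i$. Let $\Lambda_J$ be the resulting price.

**Proposition 1.** *Without contingent thinking, both parts of Theorem 1 hold for beliefs about $X_J$, with $\Lambda=\Lambda_J$.*

Ellis and Spiegler show that such a DM neglects correlation. Proposition 1 says how much this costs when she copes with her limitation as well as possible.

*Proof.* For (i), let each report copy its parent with error probability $\delta$. Apply Theorem 1(i) and let $\delta\to0$. The factor for the report of $i$ converges to $p_{R_Z}(x_i\mid x_{M(i)})$, or to $p(x_i)$ if no block is drawn.

For (ii), take the prior supplied by Theorem 1(ii) and restrict it to the original nodes. Pass both the DM's belief and the true posterior over $X_J$ through the reports' mechanisms. The first becomes a bounded belief about the reports, and the second becomes their true posterior. By the data-processing inequality, this does not increase the loss. ∎

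Consider Ellis and Spiegler's three-cell Kakuro, $u_1\to g_1\leftarrow u_2\to g_2\leftarrow u_3$, and permit all givens.

- With no hint, the price is 2. The plan that pairs each cell with its report leaves both clues uncovered, and $s\equiv r\equiv1$ is a certificate.
- If the corner cell $u_3$ is revealed, the price is 1. The clue $g_2$ can now join the block of $u_2$. A certificate puts $r=1$ on $u_1,u_2$, puts $s=1$ on their reports and on $g_1$, and is zero elsewhere.
- If the middle cell $u_2$ is revealed, each clue can join the block of its other cell, and the price is 0.

By this criterion, the middle hint is the better one for the best possible DM without contingent thinking.

More generally, under capacity $K$, revealing an outcome never raises the price. It leaves (4) unchanged and enlarges the family of blocks. Relaxing the attention constraint has the same effect. This contrasts with performance under a particular prior, where richer flows can hurt (Ellis and Spiegler, 2026, Section 4.2).

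### 3.4. Rationality

Delete the links that leave givens, and then delete the latents that have no directed path to $V$. Call the connected components of the remaining graph *districts*.

**Proposition 2.** *$\Lambda=0$ if and only if every district that contains an outcome is admissible.*

When the condition holds, limited propagation agrees with Bayes' rule under every prior. When it fails, Theorem 2 shows that no bounded procedure does, and that the worst-case loss grows without bound in $q$.

*Proof.* Districts are disjoint, cover $V$ and neglect no causes. If they are all blocks, giving each of them weight one costs nothing.

Conversely, take a plan of cost zero. Then $y(v)=1$ on $V$, and blocks of positive weight neglect no causes. For a link $u\to j$ in a district, $u$ is latent, so every such block that contains $j$ contains $u$. Working backward from $V$ shows that $y=1$ on every node of every district. Hence $u$ and $j$ lie in exactly the same blocks of positive weight. Each district is therefore contained in a block, and so is itself a block. ∎

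## 4. Applications

### 4.1. Large causal networks

Let $R$ have $n$ nodes, each incident to at most $d\ge1$ links. Treat these nodes as latents, attach a report to each, and let $G=\emptyset$. Write $\Lambda_K(R)$ for the price under capacity $K$. Let $\operatorname{cut}_K(R)$ be the smallest number of links whose removal leaves components of at most $K$ nodes.

**Proposition 3.**

*(i) $\operatorname{cut}_K(R)/(4d)\le\Lambda_K(R)\le\operatorname{cut}_K(R)$.*

*(ii) For every $\varepsilon>0$ and $d$, there is a $q$ with the following property. For all $n$, $K$ and $R$ with $\operatorname{cut}_K(R)\ge\varepsilon n$, some $q$-prior gives every belief of capacity $K$ a loss of at least $\varepsilon n/d$.*

A class of graphs is *hyperfinite* if $\operatorname{cut}_K(R)/n\to0$ uniformly over the class as $K\to\infty$ (Elek, 2007). Trees and planar graphs of bounded degree are hyperfinite. Expanders are not.

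On a hyperfinite class, limited propagation makes the loss per variable as small as desired, at a capacity that does not depend on the size of the network. On every other class of bounded degree, the worst-case loss per variable stays bounded away from zero at every capacity. By part (ii), this happens with a fixed number of values per variable. The proof is in Appendix A.2.

### 4.2. Kakuro on a large board

A DM might try to escape these bounds by hypothesizing about the causes themselves, in a well-chosen order. This works for pure prediction (Ellis and Spiegler, 2026, Proposition 3(ii)). Theorem 1 shows that it can fail when she must reason back from clues.

Let $\Gamma$ be a graph on $n$ *cells* with degree at most $d$. Suppose that every set $W$ of at most $n/2$ cells has at least $h|W|$ edges to its complement, where $0<h\le1$. In the DAG, the cells are hypothetical roots. Each edge of $\Gamma$ is a given clue whose parents are its endpoints.

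**Proposition 4.** *There is a constant $c=c(d,h)>0$ such that the following holds for all sufficiently large $n$. For every order on the cells and all sufficiently large $q$, some $q$-prior gives a loss of at least $cn\log q$ to every belief $\prod_ib_i(x_i\mid x_{M(i)},x_G)$ in which each $M(i)$ consists of at most $cn$ earlier cells.*

The DM may use every clue and keep a fixed fraction of the board in mind. She still loses a fixed fraction of the largest possible entropy of the board.

*Proof.* Write $e(\cdot,\cdot)$ for the number of edges between two sets, and $e(\cdot)$ for the number within a set.

*Step 1: a well-connected set of late cells.* Let $P$ be the first $m=\lfloor hn/(20d)\rfloor$ cells, and start with $S$ equal to the set of all other cells. Repeatedly discard from $S$ a set $W$ with $|W|\le n/4$ and $e(W,S\setminus W)<h|W|/2$. Let $D$ be the set of discarded cells. Whenever $|P\cup D|\le n/2$,
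$$h(m+|D|)\le e(P\cup D,S)\le e(P,S)+h|D|/2.$$
This gives $|D|\le2dm/h\le n/10$, so $|P\cup D|\le n/2$ still holds after the next discard. When the process stops, $\omega:=e(P,S)\ge hm$.

*Step 2: an auxiliary problem.* Its latents are the cells of $S$, and its givens are the clues within $S$. It has one outcome $X_f$ for each edge $f$ between $P$ and $S$, whose only parent is the endpoint in $S$. Its capacity is $k=\lfloor\omega/8\rfloor$.

Put $\sigma=h/(4d^2)$ and $\rho=\sigma\omega/(2n)$. Set $s=1/d$ on givens, $s=\sigma$ on outcomes, and $r_u=\deg_S(u)/(2d)+\rho\le1$.

To check (5), let $U$ be the set of parents of nodes in $Z\cap V$. The left side is at most $e(U)/d+\sigma\min\{k,d|U|\}$. Each node of $U$ lies in $Z$ or $\partial Z$, so the right side is at least
$$r(U)=\frac{e(U)}d+\frac{e(U,S\setminus U)}{2d}+\rho|U|.$$
If $|U|\le n/4$, the middle term is at least $\sigma d|U|$. Otherwise, the last term is at least $\sigma k$. Hence the auxiliary price is at least $\sigma\omega-\rho n=\sigma\omega/2$.

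*Step 3: embedding.* Take the auxiliary prior of Theorem 1(ii) with at most $\lfloor q^{1/d}\rfloor$ values per variable. Identify the range of each $X_f$ with a cyclic group. On the board, let each cell of $P$ hold an independent uniform $Y_f$ for each of its edges $f$ to $S$. Let the clue on $f$ display $Y_f-X_f$. Cells and clues within $S$ follow the auxiliary prior, and all other variables are constant. This is a $q$-prior for the board.

The clues $Y_f-X_f$ are jointly independent of the auxiliary variables. Given these clues, each $Y_f$ is a known shift of $X_f$. If $d(cn+1)\le k$, the DM's first $m$ factors therefore define a belief of capacity $k$ in the auxiliary problem, for each value of these clues.

Her total loss is at least her loss on $P$, which is at least $(\sigma\omega/2)\log\lfloor q^{1/d}\rfloor-C$. Since $\omega\ge hm$, the claim follows for small $c$ and large $n$ and $q$. ∎

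## 5. Conclusion

Limited propagation was introduced as a description of how people reason. This paper shows that it also solves a design problem. Among agents with the same attention constraint, one who propagates information through suitably drawn fragments of the causal graph has the best possible guarantee, to leading order. The guarantee can be computed from the graph.

Hyperfiniteness has appeared in related settings. El Alaoui and Montanari (2021) show that local estimation is nearly optimal on amenable graphs, given a little side information. Hutchcroft, Rospuskova and Tamuz (2026) show that amenability characterizes when local coordination can be nearly efficient. In that problem, schemes based on splitting the network can be suboptimal by more than a constant factor (Peretz and Kraizberg, 2026). For belief formation, Theorems 1 and 2 show that weighted, overlapping blocks attain the optimal constant.

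The results have limits. The criterion is worst-case logarithmic loss, and the additive constant $C$ depends on the problem. Under a particular prior, or with binary variables, a DM may do considerably better than $\Lambda\log q$. In addition, when the DM may condition on hypothetical variables that have children, Proposition 4 gives a lower bound for well-connected boards but no general formula. The exact value in that case, and the best order of reasoning, remain open.

## Appendix A. Omitted proofs

### A.1. Proof of Lemma 2

I use Menger's theorem: in a finite directed graph, the maximum number of vertex-disjoint paths from a set of sources to a set of sinks equals the minimum size of a vertex set that meets all such paths.

Fix a block $A$. Build a directed graph whose vertices are the coordinates of $X_j$ for $j\in A\cup\partial A$, and the coordinates of $\xi_u$ for $u\in A\cap L$. For each $j\in A$, draw an edge from every coordinate of an argument of $B_j$ to every coordinate of $X_j$. The sources are the noise coordinates and the coordinates of $X_{\partial A}$. The sinks are the $Ts(A\cap V)$ coordinates of $X_{A\cap V}$.

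Let $\mathcal C$ be a vertex set that meets every path from a source to a sink. Call a node $j$ *closed* if all coordinates of $X_j$ lie in $\mathcal C$, and *open* otherwise. Let $Z$ be the smallest set that contains the open nodes of $A\cap V$, and that contains every open node of $A\cap L$ with a child in $Z$. Then:

- Every node of $(A\cap V)\setminus Z$ is closed.
- Every noise coordinate of a node in $Z\cap L$ lies in $\mathcal C$. Otherwise, some path from that coordinate to a sink would avoid $\mathcal C$.
- Every $u\in\partial Z$ is closed. An open $u\in A$ would belong to $Z$. An open $u\in\partial A$ would start a path to a sink that avoids $\mathcal C$.

The set $Z\subseteq A$ is a block. By (5),
$$|\mathcal C|\ge T\Big(s\big((A\cap V)\setminus Z\big)+r(Z\cap L)+|\partial Z|\Big)\ge Ts(A\cap V).$$
By Menger's theorem, there are vertex-disjoint paths from sources to all the sinks.

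Now regard the entries of all the $B_j$ as indeterminates. The linear part of $(\xi,z_{L\setminus A})\mapsto X_{A\cap V}$ is a matrix of polynomials with integer coefficients. Select the columns that correspond to the starting points of the paths. For a path that starts at a coordinate of $X_u$ with $u\in\partial A$, use the same coordinate of $z_u$. Let $\Delta_A$ be the determinant of this square submatrix, with $\Delta_A=1$ if there are no sinks.

Set the entries along the paths to one and all other entries to zero. The submatrix becomes a permutation matrix, so $\Delta_A$ is a nonzero polynomial. Hence $\prod_A\Delta_A$ is a nonzero polynomial, and it takes a nonzero value $\Delta$ at some integer point. Use that point for the maps $B_j$. Modulo any prime $\ell>|\Delta|$, every $\Delta_A$ is nonzero, so every one of the maps is onto. ∎

### A.2. Proof of Proposition 3

*Part (i).* For the upper bound, give weight one to each component left by an optimal cut, together with its reports. Each neglected cause of such a block is the tail of a deleted link into that block.

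For the lower bound, I use the rounding method of Kleinberg and Tardos (2002). Take an optimal plan, and write $u'$ for the report of $u$. Define
$$\epsilon_u=1-y(u')+\sum_{Z:\,u\in\partial Z}y_Z,$$
so that $\sum_u\epsilon_u=\Lambda_K$. For each block, let $Z^*=\{u:u\in Z,\ u'\in Z\}$. This set has at most $K$ elements.

The blocks with $u\in Z^*$ have total weight between $1-\epsilon_u$ and 1. Hence those with $u\in Z\setminus Z^*$ have weight at most $\epsilon_u$.

Consider a link $u\to w$. If $w\in Z^*$ and $u\notin Z^*$, then $u\in\partial Z$ or $u\in Z\setminus Z^*$. So the weight $\beta$ of blocks with both $u,w\in Z^*$ satisfies $\beta\ge1-\epsilon_w-2\epsilon_u$. The weight of blocks with at least one of them in $Z^*$ is at most $2-\beta$.

Draw an infinite independent sequence of blocks, with probabilities proportional to $y$. Assign each node to the first draw whose $Z^*$ contains it, and make it a singleton if there is none. All parts have at most $K$ nodes. The link $u\to w$ is cut with probability at most
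$$1-\frac{\beta}{2-\beta}\le2(1-\beta)\le2\epsilon_w+4\epsilon_u.$$
The expected number of cut links is therefore at most $4d\Lambda_K$.

*Part (ii).* The proof is a first-moment argument in the manner of Gallager (1963).

Repeatedly discard a set $W$ of at most $K$ nodes that has fewer than $\varepsilon|W|/2$ links to the other remaining nodes. Let $S$ be the set left at the end. The discards sever at most $\varepsilon n/2$ links. Since $\operatorname{cut}_K(R)\ge\varepsilon n$, the set $S$ contains at least $\varepsilon n/2$ links, so $|S|\ge\varepsilon n/d$. From now on, links and degrees refer to $S$, and all variables outside $S$ are constant.

Let $a$ be a large integer, and put $m=2\lceil4a/\varepsilon\rceil$. Each link carries $m$ independent uniform bits, generated at its tail. For $v\in S$, apply a binary matrix to the bits on the links incident to $v$, producing a vector $Y_v$ of length $m\deg(v)/2+a$. The variable at $v$ consists of $Y_v$ and the bits on its outgoing links, and its report is $Y_v$. This distribution factorizes according to $R$, and every variable has at most $q=2^{2md+a}$ values.

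Choose the matrices independently and uniformly. A *relation on $W$* is an identity $\sum_{v\in W}\lambda_v\cdot Y_v=0$ modulo 2, valid for all values of the bits, in which every $\lambda_v$ is nonzero.

If $|W|\le K$, at least $\varepsilon|W|/2$ links leave $W$. So the links that meet $W$ carry at least $m\deg(W)/2+2a|W|$ bits. For fixed $\lambda$, the coefficients of these bits in the sum are independent and uniform. There are at most $2^{m\deg(W)/2+a|W|}$ choices of $\lambda$. Hence $W$ carries a relation with probability at most $2^{-a|W|}$.

Call $v$ *bad* if it lies in a set of at most $K$ nodes that carries a relation. Different connected components of such a set meet disjoint sets of links, so the set can be taken to be connected. At most $d^{2k}$ connected sets of size $k$ contain $v$. For large $a$,
$$\Pr(v\text{ is bad})\le\sum_{k\ge1}(d^22^{-a})^k\le2d^22^{-a}.$$
Fix matrices for which at most this fraction of $S$ is bad.

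If $v$ is not bad, $Y_v$ is uniform given any $K-1$ other reports. The joint entropy of all the reports is at most the total number of bits, $m\deg(S)/2$. So the right side of (3) is at least
$$a|S|-\left(\frac{md}2+a\right)2d^22^{-a}|S|.$$
This exceeds $2|S|$ once $a$ is large enough in terms of $\varepsilon$ and $d$ alone. Adding a small amount of noise to each mechanism gives full support and leaves a loss of at least $|S|\ge\varepsilon n/d$. ∎
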